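\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\def\BZ{\mathbb Z}
\def\BQ{\mathbb Q}
\def\BR{\mathbb R}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\F{\mathcal F}
\def\K{\mathcal K}
\def\M{\mathcal M}
\def\Ao{\mathcal A(\emptyset)}
\def\ZL{Z^{LMO}}
\def\ZR{Z^{rat}}
\def\e{\varepsilon}
\def\dv{\operatorname{div}}
\def\gl{\operatorname{gl}}
\def\Ad{\operatorname{Ad}}
\def\ad{\operatorname{ad}}

\begin{document}

\title{The loop expansion of a closed 3-manifold of rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $LMO$ invariant of a closed 3-manifold with $H_1=\BZ$ is known to be
equivalent to its Alexander polynomial. We construct the terms that lie beyond
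the Alexander polynomial, in all loop orders. They take values in trivalent
graphs with rational beads, modulo divergences. When the Alexander polynomial
is trivial, we prove that the new invariant is the universal finite type
invariant for surgery on null claspers, and we determine the associated graded
space. It is infinite dimensional in every positive even degree, and it
contains the whole theory of integral homology spheres. We also obtain
perturbative invariants of 3-manifolds with $H_1=\BZ$ for every semisimple
group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{History}

The invariant $\ZL$ of Le, Murakami and Ohtsuki \cite{LMO} is the universal
finite type invariant of integral homology spheres \cite{Le}. It loses most of
its strength once the first Betti number is positive. Garoufalidis and Habegger
\cite{GH} proved that if $H_1(M,\BZ)=\BZ$, then $\ZL(M)$ carries exactly the
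same information as the Alexander polynomial of $M$. Lieberum \cite{Li}
extended this to all manifolds of rank one. In particular, $\ZL$ cannot tell
$S^1\times S^2$ from $0$-surgery on a knot with trivial Alexander polynomial,
nor from its connected sum with a homology sphere. Quantum invariants do see
such summands \cite{CM}. This raises the question of what should replace $\ZL$
in rank one.

For knots the corresponding picture is well understood. The Alexander
polynomial is the one-loop part of the Kontsevich integral. Rozansky \cite{Ro}
conjectured that the parts with more loops are rational, and Kricker \cite{Kr}
proved it. Garoufalidis and Kricker \cite{GK} showed that the rational form is
itself an invariant $\ZR(\Sigma,K)$ of a knot $K$ in a homology sphere
$\Sigma$. It is of finite type for the null move of Garoufalidis and Rozansky
\cite{GR}.

For closed manifolds of rank one, two parts of such a theory were known.
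Ohtsuki \cite{Oh} extracted perturbative invariants of all orders from the
quantum $SO(3)$ invariant. Lescop \cite{Les} used configuration spaces to
construct a two-loop invariant, defined modulo an explicit indeterminacy. To
our knowledge, no diagram valued invariant of this kind has been constructed
beyond two loops. The present paper constructs one in all orders.

\subsection{Statement of the results}

All manifolds and links are oriented, and homology spheres are integral. We
consider pairs $(M,\xi)$, where $M$ is a closed connected 3-manifold with
$H_1(M,\BZ)=\BZ$ and $\xi$ is a generator of $H^1(M,\BZ)$. Every such pair is
obtained by $0$-surgery on a knot $K$ in a homology sphere $\Sigma$, with $\xi$
equal to $1$ on the meridian, and it is so obtained in many ways. The manifold
and the knot have the same Alexander polynomial $\Delta$, which we normalize by
$\Delta(t^{-1})=\Delta(t)$ and $\Delta(1)=1$.

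Set $\Lambda=\BQ[t^{\pm1}]$ and $R=\Lambda[\Delta^{-1}]$. The invariant
$\ZR(\Sigma,K)$ lies in the space $\A(R)$ of trivalent graphs whose edges carry
elements of $R$, called beads. Let $\A_*(R)$ be the corresponding space of
graphs with one leg. In section \ref{sub.div} we define a linear map
$$\dv\colon \A_*(R)\to\A(R),$$
which differentiates the beads, and the Alexander polynomial, in the direction
of the leg. We set
$$\B(\Delta)=\A(R)/\dv\A_*(R).$$
These spaces are graded by the number of trivalent vertices, and completed.

\begin{theorem}
\label{thm.inv}
The class $Z(M,\xi)\in\B(\Delta)$ of $\ZR(\Sigma,K)$ depends only on $(M,\xi)$,
and not on the presentation of $M$ as $0$-surgery on $K\subset\Sigma$.
\end{theorem}

In particular, two knots with the same $0$-surgery $(M,\xi)$ have loop
expansions which differ, in every order, by a divergence.

The idea of the proof is as follows. Present $M$ by surgery on a
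null-homotopic link in $S^1\times S^2$. By a theorem of Fenn and Rourke, only
one move can change the pair $(\Sigma,K)$: a strand passes once around all the
other strands that cross a sphere. This multiplies the Kontsevich integral by
$e^\tau$, where $\tau$ is the sum of the chords from that strand to all strands
crossing the sphere. Summing a leg over all these strands is the same as
differentiating the beads. Hence the derivative in $s$ of the integral with
$e^{s\tau}$ inserted is a divergence. This property survives Gaussian
integration, and the determinant of the Gaussian contributes the term of $\dv$
that involves $\Delta$.

\medskip
The next result shows that, for $\Delta=1$, nothing more has been divided out
than topology requires. Let $\M$ be the $\BQ$-vector space spanned by the
diffeomorphism classes of pairs $(M,\xi)$ with $\Delta=1$. A $Y$-clasper is
\emph{null} if its leaves are null-homologous. Let $\F_n\M$ be spanned by the
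sums
$$[M,G]=\sum_{G'\subset G}(-1)^{|G'|}M_{G'},$$
where $G$ is a set of $n$ disjoint null $Y$-claspers in $M$. This is the
clasper form of the theory of Garoufalidis and Levine \cite{GL} for the base
manifold $S^1\times S^2$. They bounded the graded spaces of their theory from
above by graphs with beads.

\begin{theorem}
\label{thm.univ}
For every $n$, the invariant $Z$ induces an isomorphism
$$\M/\F_{n+1}\M\;\cong\;\B_{\le n}(1).$$
Thus $Z$ is the universal rational finite type invariant of this theory, and
$\F_n\M/\F_{n+1}\M\cong\B_n(1)$.
\end{theorem}

All manifolds in Theorem \ref{thm.univ} have the same $LMO$ invariant. The
following theorem measures how much more $Z$ sees. We write $\Ao$ for the space
of trivalent graphs without beads, in which $\ZL$ takes its values.

\begin{theorem}
\label{thm.size}
{\rm(a)} Suppose that $\Delta$ has no root on the unit circle. Then $Z(M,\xi)$
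determines an invariant $Z_\infty(M,\xi)\in\Ao\otimes\BR$ with constant term
$1$. It satisfies $Z_\infty(S^1\times S^2,\xi)=1$ and
$$Z_\infty(M\sharp\Sigma,\xi)=Z_\infty(M,\xi)\,\ZL(\Sigma)$$
for every homology sphere $\Sigma$.

{\rm(b)} The space $\B(1)$ is a free $\Ao$-module which contains $\Ao$ as a
summand. Its part of degree $2n$ is infinite dimensional for every $n\ge1$.
\end{theorem}

Finally, let $G$ be a connected complex semisimple group, with an invariant
inner product on its Lie algebra and an invariant volume form $dg$. Replacing
$t$ by $\Ad g$ turns a graph $\Gamma$ with beads into a rational function
$W_G(\Gamma)$ on $G$. Let $D$ be the regular class function whose restriction
to a maximal torus is $\prod_{\alpha>0}\Delta(e^\alpha)$, and let $U\subset G$
be the set where $D\neq0$.

\begin{theorem}
\label{thm.lie}
For every $n$, the de Rham class of
$$D^{-1}\,W_G\big(\ZR_n(\Sigma,K)\big)\,dg\quad\text{in}\quad H^{\dim G}(U)$$
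is an invariant of $(M,\xi)$.
\end{theorem}

So every cycle of dimension $\dim G$ in $U$ gives a power series invariant of
$(M,\xi)$.

\begin{remark}
Theorems \ref{thm.inv} and \ref{thm.lie} hold for every Alexander polynomial.
We prove universality only for $\Delta=1$. We have not identified our
invariants with those of \cite{Oh} and \cite{Les}, although we expect them to
arise from $G=SL_2$ and from degree two respectively.
\end{remark}

\subsection{Acknowledgment of earlier ideas}

The invariant $\ZR$ and its universality for knots are due to Kricker,
Garoufalidis and Rozansky, and we use them as quoted in section \ref{sub.rat}.
The calculus of formal Gaussian integrals and divergences comes from
\cite{BGRT}. Relations caused by moving a clasper across a closed surface were
found, for graphs without beads, by Garoufalidis \cite{Ga}, who called them
brane relations. That a rank one invariant should be a knot invariant taken
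modulo the effect of changing the knot is the approach of Lescop \cite{Les} at
two loops.

\section{Preliminaries}

\subsection{Preliminaries on diagrams with beads}

Let $X$ be a finite set. A \emph{diagram} is a uni-trivalent graph with a
cyclic order at each trivalent vertex. Its univalent vertices, or legs, are
labeled by elements of $X$. Each edge is oriented and carries a bead in $R$,
and successive beads on an edge multiply. The space $\A(X;R)$ is spanned by
diagrams, modulo the following relations.
\begin{itemize}
\item Antisymmetry, and the IHX relation when the middle edge has bead $1$.
\item Linearity in each bead.
\item Reversing an edge changes its bead $f(t)$ to $f(t^{-1})$.
\item Holonomy: if the three half-edges at a trivalent vertex point towards it,
then a bead $t$ may be added on all three.
\end{itemize}
The \emph{degree} of a diagram is its number of trivalent vertices. For closed
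graphs this is twice the degree used in \cite{GH}. A \emph{strut} is a
component with no trivalent vertex. We write $\A(R)$ when $X$ is empty, and
$\A_*(R)$ for the span of the diagrams with exactly one leg, labeled $*$.

We shall also attach legs to oriented intervals indexed by a set $Y$, and
impose the STU relation. As usual, averaging over all orders of the legs on
each interval identifies this space with the space of diagrams having legs
labeled by $Y$; see \cite{GK} for the version with beads. We make this
identification throughout. It takes group-like elements to exponentials, with
respect to the disjoint union $\sqcup$, of connected diagrams. It also
preserves the descending filtration by degree.

It helps to read an edge as an operator on a Lie algebra, with $t=\Ad g$.
Except in Theorem \ref{thm.lie}, this is only a way of naming diagrams.

\subsection{The Alexander polynomial and the divergence}
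\label{sub.div}

Write elements of $R\otimes R$ as functions of $t_1$ and $t_2$. For $f\in R$
put
\begin{equation}
\label{eq.d}
\partial f=t_2\,\frac{f(t_1)-f(t_2)}{t_1-t_2}\in R\otimes R .
\end{equation}
Then $\partial t=t_2$, and one checks that
\begin{equation}
\label{eq.rules}
\partial(fh)=\partial f\cdot h(t_2)+f(t_1)\cdot\partial h,\qquad
(\partial f)(t,t)=tf'(t).
\end{equation}

For a diagram $\Gamma$, define $\partial\Gamma$ as a sum over the edges. On an
edge with bead $f$, insert a new trivalent vertex carrying a new leg labeled
$\circ$, and place $\partial f$ on the two halves of the edge. The variable
$t_1$ refers to the first half and $t_2$ to the second. The new vertex is
oriented so that it reads as $\ad$ of the new leg. In operator language,
$\partial$ is the derivative along $g\mapsto e^{\epsilon a}g$.

\begin{lemma}
The operator $\partial$ respects the relations. It is a derivation for
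$\sqcup$, and it commutes with the identification of legs on intervals with
labeled legs.
\end{lemma}

\begin{proof}
Linearity and antisymmetry are clear. The IHX and STU relations are respected
because $\partial1=0$. If $\bar f(t)=f(t^{-1})$, then \eqref{eq.d} gives
$$(\partial\bar f)(t_1,t_2)=-(\partial f)(t_2^{-1},t_1^{-1}).$$
The sign cancels against the change of cyclic order at the new vertex, so
reversal of an edge is respected. Now add a bead $t$ on the three half-edges at
a vertex. By the Leibniz rule \eqref{eq.rules}, this adds three terms to
$\partial\Gamma$. After the added beads are removed again by holonomy, these
terms have the new leg attached to the three half-edges next to the vertex.
Their sum vanishes by IHX. The last two assertions hold because $\partial$ acts
on one bead at a time and does not involve the order of the legs.
\end{proof}

Let $\omega$ be the diagram consisting of one loop and one leg labeled $\circ$,
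with vertex oriented as above, and with the bead
$$-\frac12\,\frac{t\Delta'(t)}{\Delta(t)}$$
on the loop. For a diagram with one leg $*$ and one leg $\circ$, let $\gl$ be
the operation of gluing these two legs together. We define
\begin{equation}
\label{eq.div}
\dv V=\gl\,(\partial V+\omega\sqcup V),\qquad V\in\A_*(R).
\end{equation}
This map raises the degree by one, so its image is a graded subspace. It
commutes with multiplication by $\Ao$. If $\Delta=1$ then $\omega=0$.

\subsection{Preliminaries on the rational form of the Kontsevich integral}
\label{sub.rat}

Let $O\subset S^3$ be the unknot. Its exterior is a solid torus
$S^1\times D^2$, in which we fix a cooriented disc $\{1\}\times D^2$. Every
pair $(\Sigma,K)$ is obtained from $(S^3,O)$ by surgery on a framed link $C$ in
this solid torus, all of whose components are null-homotopic \cite{Kr,GK}.
Surgery on $O$ with framing $0$ gives $S^1\times S^2$, so the manifold $M$ is
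obtained from $S^1\times S^2$ by surgery on $C$.

We recall how $\ZR$ is computed from $C$. Put $C$ in a sliced position in which
it crosses the disc in a bracketed row of strands $1,\dots,r$. Let $\e_j=1$ if
the $j$th strand runs from the negative side of the disc to the positive side,
and let $\e_j=-1$ otherwise. Multiply the values of the framed Kontsevich
integral on the slices, and add the value $\nu$ of the unknot to each
component, as in \cite{LMO}. This gives a series $\check Z(C)$ of diagrams on
$C$, in which no leg is moved across the disc.

Let $Y$ be the set of components of $C$, and cut each component at a base
point. The \emph{height} of a point of $C$ is the algebraic number of passages
through the disc on the way from the base point to it. For a diagram $E$ on
$C$, let $b(E)$ be the diagram obtained by putting the bead $t^n$ on each leg
of height $n$, the leg being oriented away from $C$. Then
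\begin{equation}
\label{eq.gauss}
b(\check Z(C))=\exp_\sqcup(q)\sqcup P .
\end{equation}
Here $P$ contains no struts, and $q$ is half the sum, over $i,j\in Y$, of the
struts from $i$ to $j$ with bead $W_{ij}$. The matrix $W$ is the equivariant
linking matrix of $C$. It is Hermitian and $\det W=\pm\Delta$.

Let $P$ be any series of diagrams in which no strut has both ends in $Y$.
Define $I(P)$ as the sum over all ways of joining the $Y$-legs of $P$ in pairs,
where a leg $i$ is joined to a leg $j$ by an edge with bead $-(W^{-1})_{ij}$.
This operation preserves the degree. We shall use it on diagrams with at most
two further legs. Such a diagram of degree $d$ has at most $3d+2$ legs in $Y$,
so all sums are finite in each degree.

\begin{itemize}
\item {\bf Fact 1} \cite{Kr,GK}. Let $\sigma_\pm$ be the numbers of positive
and negative eigenvalues of $W(1)$, and let $c_\pm\in\Ao$ be the values of
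$I(P)$ on a small unknot with framing $\pm1$. Then
$$\ZR(\Sigma,K)=c\cdot I(P),\qquad c=c_+^{-\sigma_+}c_-^{-\sigma_-},$$
is an invariant of $(\Sigma,K)$. The series $c$ has constant term $1$ and no
beads.
\end{itemize}
In \cite{GK} the beads are allowed to lie in a larger ring of fractions. Only
$W$ is ever inverted, and Kirby moves preserve $\det W$ up to sign, so the
construction and its invariance take place over $R$; compare \cite{Mo}.

Let $\K$ be spanned by the pairs $(\Sigma,K)$ with $\Delta=1$. Filter it as we
filtered $\M$, using $Y$-claspers whose leaves are null-homologous in the
exterior of $K$.

\begin{itemize}
\item {\bf Fact 2} \cite{GR,GK}. For every $n$, the invariant $\ZR$ induces an
isomorphism $\K/\F_{n+1}\K\cong\A_{\le n}(\Lambda)$.
\end{itemize}

We also need the following case of a theorem of Fenn and Rourke.

\begin{itemize}
\item {\bf Fact 3} \cite[Theorem 6]{FR}; see also \cite{HW}. Let $C$ and $C'$
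be framed links in $S^1\times S^2$ with null-homotopic components. Suppose that
the two surgered manifolds are related by an orientation preserving
diffeomorphism which respects their natural classes in $H^1(\,\cdot\,,\BZ)$.
Then $C$ and $C'$ are related by isotopies in $S^1\times S^2$, handle slides,
and the addition or removal of small $\pm1$-framed unknots.
\end{itemize}
Indeed, the traces of both surgeries have fundamental group $\BZ$. The
hypothesis says that the diagram of fundamental groups in \cite{FR} commutes,
and the remaining obstruction lies in the fourth homology of the group $\BZ$,
which is zero.

\section{Proofs}

We begin with two lemmas on $\partial$. The first says how it passes through
the Gaussian integral.

\begin{lemma}
\label{lem.gauss}
Let $Q$ be a series of diagrams with legs in $Y$, one further leg $*$, and no
strut with both ends in $Y$. Then
$$I(\partial Q+\partial q\sqcup Q)=\partial I(Q)+\omega\sqcup I(Q).$$
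\end{lemma}

\begin{proof}
By the Leibniz rule, $\partial I(Q)$ is the sum of $I(\partial Q)$ and of the
terms in which $\partial$ acts on one of the beads $-(W^{-1})_{ij}$. The same
rule gives
\begin{equation}
\label{eq.inv}
\partial(-W^{-1})=W^{-1}(t_1)\cdot\partial W\cdot W^{-1}(t_2).
\end{equation}

Each diagram of $\partial q$ has two $Y$-legs, and $I(\partial q\sqcup Q)$ has
two kinds of terms. In the first kind, both of these legs are joined to legs of
$Q$. The two ways of doing so cancel the factor $\frac12$ in $q$. The result is
an edge between two legs of $Q$ carrying the right side of \eqref{eq.inv}.
These are exactly the terms of $\partial I(Q)$ in which $\partial$ acts on
$-W^{-1}$.

In the second kind, the two legs are joined to each other. This gives the
disjoint union of $I(Q)$ and a loop with one leg. By \eqref{eq.rules}, the bead
on the loop is
$$-\frac12\operatorname{tr}\big(W^{-1}\,tW'\big)
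=-\frac12\,\frac{t(\det W)'}{\det W}=-\frac12\,\frac{t\Delta'}{\Delta}.$$
So these terms add up to $\omega\sqcup I(Q)$.
\end{proof}

The second lemma says that differentiating the beads amounts to summing a leg
over the strands that cross the disc.

\begin{lemma}
\label{lem.sweep}
Let $E$ be a diagram on $C$ without beads, possibly with a leg $*$. Let $E_j$
be obtained from $E$ by attaching a strut, with free end $\circ$, to the $j$th
strand, immediately on the negative side of the disc. Then
$$\partial\, b(E)=\sum_{j=1}^r\e_j\,b(E_j).$$
\end{lemma}

\begin{proof}
Let $a_k$ denote a strut which is attached to $C$, has free end $\circ$, and
carries the bead $t^k$. Define linear combinations $A_n$ of these, for
$n\in\BZ$, by $A_0=0$ and $A_{n+1}-A_n=a_n$.

Consider a leg of $E$ of height $n$. By \eqref{eq.d},
$$\partial(t^n)=\sum_{0\le k<n}t_1^kt_2^{n-k}\quad(n\ge0),\qquad
\partial(t^n)=-\sum_{n\le k<0}t_1^kt_2^{n-k}\quad(n<0).$$
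In each term, push $t^k$ through the new vertex by holonomy. The edge next to
$C$ then has bead $1$, the new leg has bead $t^k$, and the old leg has bead
$t^n$ again. By STU, the contribution of our leg to $\partial b(E)$ is
therefore $A_n$ attached just before it, minus $A_n$ attached just after it.

The disc and the base points cut $C$ into arcs of constant height. On an arc of
height $n$ the contributions telescope, leaving $A_n$ at the beginning of the
arc minus $A_n$ at its end. Every component is null-homotopic, so the height is
$0$ on both sides of its base point, and there $A_0=0$. At a passage through
the disc from height $n$ to height $n'$, we are left with $A_{n'}-A_n$. This
equals $a_n$ if $n'=n+1$, and $-a_{n'}$ if $n'=n-1$. In both cases it is
$\e_ja_h$, where $h$ is the height on the negative side of the disc.
\end{proof}

Say that $C'$ is obtained from $C$ by a \emph{sphere move} if it differs from
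$C$ only as follows, immediately on the negative side of the disc: strand $1$
makes one positive full turn around strands $2,\dots,r$, and receives two
positive kinks.

\begin{proposition}
\label{prop.move}
Let $C'$ be obtained from $C$ by a sphere move, and let $(\Sigma',K')$ and
$(\Sigma,K)$ be the pairs they present. Then the two links have the same matrix
$W$, and
\begin{equation}
\label{eq.move}
\ZR(\Sigma',K')-\ZR(\Sigma,K)=\dv\Big(c\int_0^1I(Q_s)\,ds\Big),
\end{equation}
where $Q_s$ is defined in \eqref{eq.PQ} below.
\end{proposition}

\begin{proof}
Use the same base points for $C$ and $C'$, away from the place of the move, and
bracket strand $1$ separately from the rest. Let $t_{1j}$ be the chord from
strand $1$ to strand $j$, so that $t_{11}$ is an isolated chord, and put
$$\tau=\sum_{j=1}^r\e_1\e_j\,t_{1j}.$$
The Kontsevich integral of a full twist on two strands is the exponential of a
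chord. By the cabling property \cite{LM}, the full turn contributes
$\exp(\tau-t_{11})$. The two kinks contribute $\exp(t_{11})$, which is central.
So $\check Z(C')$ is $\check Z(C)$ with $e^\tau$ inserted next to the disc.

Let $\lambda$ be $\e_1$ times a strut from strand $1$ to a free end $*$. Let
$F_s$ and $V_s$ be the images under $b$ of $\check Z(C)$ with, respectively,
$e^{s\tau}$ and $e^{s\tau}\lambda$ inserted on the negative side of the disc.
In the second case $\lambda$ is the factor nearest to the disc. Attaching
$\sum_j\e_j(\text{strut at }j)$ between $\lambda$ and the disc, and gluing the
two free ends, turns $\lambda$ into $\tau$. Hence Lemma \ref{lem.sweep} gives
\begin{equation}
\label{eq.ode}
\frac{d}{ds}F_s=\gl\,\partial V_s .
\end{equation}

The element $F_s$ is group-like, and we claim that its strut part does not
depend on $s$. Let $h_j$ be the height of strand $j$ on the negative side of
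the disc. The contribution of $\tau$ to the struts between the component of
strand $1$ and a component $k$ is
$$\e_1t^{h_1}\sum_{j\text{ on }k}\e_jt^{-h_j}.$$
The height along $k$ returns to its initial value, so for each $h$ it passes
from $h$ to $h+1$ as often as from $h+1$ to $h$. The sum therefore vanishes,
which proves the claim. In particular $C$ and $C'$ have the same $W$, and so
the same $\Delta$ and $c$.

Similarly, $V_s$ is the coefficient of $u$ in the group-like element obtained
by inserting $e^{s\tau}e^{u\lambda}$. The struts of that element with both ends
in $Y$ are again given by $q$. Thus
\begin{equation}
\label{eq.PQ}
F_s=\exp_\sqcup(q)\sqcup P_s,\qquad V_s=\exp_\sqcup(q)\sqcup Q_s,
\end{equation}
where $P_s$ and $Q_s$ have no struts with both ends in $Y$, and $Q_s$ has one
leg $*$. Only finitely many orders of the Kontsevich integral contribute to a
given degree of $P_s$ or $Q_s$, so both are polynomial in $s$ in each degree.

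Since $\partial$ is a derivation, \eqref{eq.ode} becomes
$$\frac{d}{ds}P_s=\gl\,(\partial Q_s+\partial q\sqcup Q_s).$$
The operations $I$ and $\gl$ glue different legs, so they commute. By Lemma
\ref{lem.gauss} and \eqref{eq.div},
$$\frac{d}{ds}I(P_s)=\gl\,\big(\partial I(Q_s)+\omega\sqcup I(Q_s)\big)
=\dv I(Q_s).$$
Integrate from $0$ to $1$, multiply by $c$, and apply Fact 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.inv}]
Suppose that $(\Sigma,K)$ and $(\Sigma',K')$ both give $(M,\xi)$, and present
them by links $C$ and $C'$ in the solid torus. Regard the solid torus as the
complement of a neighborhood of $S^1\times\{\infty\}$ in $S^1\times S^2$. The
links are related by the moves of Fact 3. All intermediate links have
null-homotopic components and present $M$. In particular their linking matrices
are unimodular, so in general position each of them presents a knot in a
homology sphere, with Alexander polynomial $\Delta$.

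By general position, the handle slides and the additions or removals of unknots
take place in the solid torus. They do not change the pair $(\Sigma,K)$, and
neither do isotopies in the solid torus. What remains is a finite number of
moments at which one strand crosses $S^1\times\{\infty\}$.

By isotopies in the solid torus, we may assume that such a crossing happens at
the level of our disc, and that the strand concerned is strand $1$. Passing
across $\infty$ then takes it once around all the other strands. This is a
handle slide over the $0$-framed unknot $O$. Since the component has linking
number $0$ with $O$, the slide preserves its framing number in $S^3$. A
positive full turn changes the writhe of that component by
$$2\e_1\sum_{j\ne1}\e_j=-2,$$
where the sum runs over its other strands through the disc. So two positive
kinks must be added. The crossing is therefore a sphere move or the inverse of
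one, and Proposition \ref{prop.move} shows that it changes $\ZR$ by a
divergence.
\end{proof}

For Theorem \ref{thm.univ} we must show that every divergence occurs. Let
$z\colon\K\to\M$ be the linear map given by $0$-surgery.

\begin{lemma}
\label{lem.real}
Let $\Delta=1$, and let $V\in\A_*(\Lambda)$ be a diagram of degree $m$ whose
beads are powers of $t$. There is an element $x\in\ker z$ such that
$$\ZR(x)=\dv V+(\text{terms of degree}>m+1).$$
\end{lemma}

\begin{proof}
For each trivalent vertex of $V$, place a copy of the Borromean rings in a
small ball in the solid torus, with one ring for each half-edge. For each edge
of $V$ other than the leg, pull a thin untwisted finger out of one of its two
rings, wind it around the solid torus, and clasp it once with the other ring.
Clasp the ring belonging to the leg in the same way with one further unknot
$\ell$. Finally, push a finger of $\ell$ through the disc, so that strand $1$
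belongs to $\ell$. Give all components the framing $0$.

Each row of the matrix $W$ of this link has exactly one nonzero entry. That
entry is $\pm t^k$, and $k$ can be prescribed by the winding of the finger. In
particular $\det W=\pm1$.

Write each copy of the Borromean rings with a box containing the Borromean
string link. For a set $S$ of trivalent vertices of $V$, let $C_S$ be obtained
by making this string link trivial at the vertices outside $S$. Let $C'_S$ be
obtained from $C_S$ by a sphere move. All these links have the same $W$, so
they present pairs in $\K$. Put
$$x=\sum_S(-1)^{m-|S|}\big((S^3,O)_{C'_S}-(S^3,O)_{C_S}\big).$$
Since $C_S$ and $C'_S$ are isotopic in $S^1\times S^2$, we have $x\in\ker z$.

By \eqref{eq.move}, it remains to find the leading term of the alternating sum
of the series $I(Q_s)$ attached to the links $C_S$. Taking the alternating sum
replaces the value of each of the $m$ boxes by its value minus $1$. For the
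Borromean string link this difference is, up to sign, a tripod with one leg on
each strand, plus terms of degree at least two. So the alternating sum of the
$Q_s$ begins in degree $m$. Its part of degree $m$ is, up to sign, the disjoint
union of $m$ tripods and one strut from $\ell$ to $*$.

The matrix $W^{-1}$ allows exactly one pairing of the $Y$-legs of this diagram.
It produces the underlying graph of $V$, with powers of $t$ as beads. Choose
the windings so that these are the beads of $V$. Then
$\ZR(x)=\pm\dv V$ up to terms of higher degree, and we replace $x$ by $-x$ if
necessary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.univ}]
We first check that $z$ maps $\F_n\K$ onto $\F_n\M$, for all $n\ge0$. Surgery
on null claspers in the exterior of $K$ preserves the $0$-framing, and these
claspers remain null in $M$. So $z(\F_n\K)\subset\F_n\M$. Conversely, let $G$
be a set of null claspers in $M$. Choose a knot disjoint from $G$ on which
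$\xi$ takes the value $1$. Its exterior is a homology solid torus, whose first
homology maps isomorphically to $H_1(M,\BZ)$. Filling it along a longitude
gives a pair $(\Sigma,K)\in\K$ with $0$-surgery $M$, in which $G$ is null.
Hence $[M,G]\in z(\F_n\K)$.

By Fact 2, it follows that
$$\M/\F_{n+1}\M=\K/(\F_{n+1}\K+\ker z)\cong\A_{\le n}(\Lambda)/N,$$
where $N$ is the truncation of $\ZR(\ker z)$ to degrees at most $n$. The kernel
of $z$ is spanned by differences of pairs with the same $0$-surgery. So by
Theorem \ref{thm.inv}, $N$ is contained in the graded space of divergences of
degree at most $n$.

For the reverse inclusion, suppose that $N$ contains all divergences whose
degree lies in $(m+1,n]$, and let $V$ be as in Lemma \ref{lem.real}, with
$m+1\le n$. The higher terms of $\ZR(x)$ are divergences, since $x\in\ker z$.
Their truncations therefore lie in $N$, and so does $\dv V$. Such diagrams $V$
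span the part of $\A_*(\Lambda)$ of degree $m$, and downward induction on $m$
finishes the proof. The isomorphism respects the filtrations, which gives the
statement about the graded spaces.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.size}]
Call a diagram \emph{monomial} if all its beads are powers of $t$. The
exponents define a class in the first cohomology of each component. For closed
diagrams, holonomy identifies exactly those systems of exponents which have the
same class. The relations preserve the property that the class of a component
is zero. We begin with an observation.

\smallskip
$(\dagger)$ \emph{If $V$ is monomial, then $\gl\partial V$ is a linear
combination of monomial diagrams in which the component containing the new
vertex has nonzero class.}
\smallskip

Indeed, consider the terms in which $\partial$ acts on a given component of
$V$. If that component has nonzero class, then so does the component that
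contains it after gluing. If it is closed and has class zero, then its beads
can be removed, and $\partial$ kills it. If it contains the leg and has class
zero, then all its beads can be pushed onto the leg. The resulting terms
contain a loop. Such a term has nonzero class unless the bead on the loop is
$1$, and in that case it vanishes by antisymmetry. This proves $(\dagger)$.

\smallskip
(a) Every $f\in R$ has a Fourier expansion $\sum_nf_nt^n$ on the unit circle,
with real, exponentially decreasing coefficients. For a closed diagram $\Gamma$
with beads $f_e$, put
$$\Pi(\Gamma)=\Big(\sum_{(n_e)}\prod_ef_{e,n_e}\Big)\,|\Gamma|
\in\Ao\otimes\BR .$$
Here $|\Gamma|$ is the graph without its beads, and the sum runs over all
integral coboundaries $(n_e)$ on $\Gamma$. The sum converges absolutely.
Holonomy shifts $(n_e)$ by a coboundary, and the three graphs of an IHX
relation have the same coboundaries that vanish on the middle edge. So $\Pi$
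respects the relations. It is also multiplicative.

We claim that $\Pi\circ\dv=0$. The diagram $\gl(\omega\sqcup V)$ contains a
loop, so its underlying graph vanishes by antisymmetry. By \eqref{eq.d}, the
Fourier expansion of $\partial f$ is $\sum_nf_n\,\partial(t^n)$, and it
converges absolutely. So it suffices to show that $\Pi(\gl\partial V)=0$ for
monomial $V$. This follows from $(\dagger)$, because $\Pi$ kills a monomial
diagram with a component of nonzero class.

By Theorem \ref{thm.inv}, $Z_\infty(M,\xi)=\Pi(\ZR(\Sigma,K))$ is an invariant.
The empty link presents $S^1\times S^2$, which therefore has value $1$. To form
the connected sum with a homology sphere, add a surgery link for it inside a
ball. By Fact 1 this multiplies $\ZR$ by the \AA rhus integral of the homology
sphere, which equals its $LMO$ invariant \cite{BGRT}. This proves (a).

\smallskip
(b) We have $\A(\Lambda)=\Ao\otimes\A'$, where $\A'$ is spanned by the monomial
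diagrams all of whose components have nonzero class. Likewise
$\A_*(\Lambda)=\Ao\otimes\A'_*$, where the same condition is imposed on the
closed components. By $(\dagger)$, the $\Ao$-linear map $\dv$ takes $\A'_*$
into $\A'$. Hence
$$\B(1)=\Ao\otimes(\A'/\dv\A'_*).$$
The second factor is $\BQ$ in degree zero, which gives the first assertion.
Since $\Ao$ is nonzero in every even degree, it remains to show that the second
factor is infinite dimensional in degree two.

The graphs of degree two are the theta graph and the dumbbell. The IHX relation
expresses a monomial dumbbell as a difference of two theta graphs, compatibly
with the symmetries of the dumbbell, and imposes nothing further. Every
automorphism of the theta graph preserves its orientation. So a basis of
$\A_2(\Lambda)$ is given by the theta graphs with beads $t^a,t^b,t^c$, where
$(a,b,c)$ is taken up to permutation, translation and overall sign; compare
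\cite{GR}. Call $\max(a,b,c)-\min(a,b,c)$ the width. There are
$\lfloor k/2\rfloor+1$ basis elements of width $k$.

In degree one, $\A_*(\Lambda)$ is spanned by the loops with one leg and bead
$t^k$, for $k\ge1$. The divergence of the $k$th loop is, up to sign, the sum of
the theta graphs with exponents $(0,i,i-k)$ for $0\le i<k$. These all have
width $k$. So there is one relation in each width $k\ge1$, and the quotient has
dimension $\lfloor k/2\rfloor$ in that width.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.lie}]
Since $\Delta$ is symmetric and $\Delta(1)=1$, we have
$\det\Delta(\Ad g)=D(g)^2$. So $W_G$ takes $\A(R)$ to regular functions on $U$,
degree by degree. Let $(e_a)$ be an orthonormal basis of the Lie algebra, and
let $X_a$ be the corresponding right invariant vector fields. A diagram
$V\in\A_*(R)$ gives regular functions $V_a$ on $U$.

We have $X_a\Ad g=\ad(e_a)\Ad g$. By the Leibniz rule, $W_G$ therefore takes
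$\partial$ to differentiation along the fields $X_a$. It takes $\omega$ to
$$-\tfrac12X_a\log\det\Delta(\Ad g)=-D^{-1}X_aD.$$
Consequently
$$D^{-1}\,W_G(\dv V)=\sum_aX_a\big(D^{-1}V_a\big).$$
The fields $X_a$ preserve $dg$. By Cartan's formula, the right side multiplied
by $dg$ is the exterior derivative of $\sum_aD^{-1}V_a\,\iota_{X_a}dg$. The
theorem now follows from Theorem \ref{thm.inv}.
\end{proof}

\begin{remark}
For $\Delta=1$, the proof of Theorem \ref{thm.univ} identifies all linear
constraints that equality of $0$-surgeries imposes on a truncation of $\ZR$. A
linear functional on $\A_{\le n}(\Lambda)$ defines an invariant of the
$0$-surgery of knots in homology spheres if and only if it vanishes on
divergences.
\end{remark}

\end{document}
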